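\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\disc}{disc}

\title{Positive discrepancy of graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a graph $G$ with $n$ vertices, density $p$ and average degree $d$, the \emph{positive discrepancy} $\disc^{+}(G)$ is the largest value of $e(G[U])-p\binom{|U|}{2}$ over all vertex sets $U$. R\"aty, Sudakov and Tomon bounded this quantity from below in three ranges of $d$, and Janzer, Tomon and Yip improved the third bound. Together, their results state that
$$\disc^{+}(G)=\begin{cases}
\Omega(d^{1/2}n) &\mbox{if } 1\leq d\leq n^{2/3},\\
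\Omega(n^2/d) &\mbox{if } n^{2/3}\leq d\leq n^{3/4},\\
\Omega_{\varepsilon}(d^{1/3}n) &\mbox{if } n^{3/4}\leq d\leq (\frac12-\varepsilon)n.
\end{cases}$$
We give one self-contained proof of all three bounds, with explicit constants, in under two pages. It uses no semidefinite programming, no hyperplane rounding, and no reduction to nearly regular graphs.
\end{abstract}

\section{Introduction}

A basic question of discrepancy theory is how evenly the edges of a graph can be spread over its vertex subsets. Let $G$ be a graph with $n$ vertices, density $p=e(G)/\binom{n}{2}$ and average degree $d=p(n-1)$. Extending a theorem of Erd\H{o}s and Spencer \cite{ES71}, Erd\H{o}s, Goldberg, Pach and Spencer \cite{EGPS} showed that if $d\geq 1$ and $p\leq 1/2$, then for some $U\subset V(G)$ the number $e(G[U])$ differs from $p\binom{|U|}{2}$ by $\Omega(d^{1/2}n)$. Their theorem does not control the sign of this difference. The largest excess is the \emph{positive discrepancy}
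$$\disc^{+}(G)=\max_{U\subset V(G)}\left(e(G[U])-p\binom{|U|}{2}\right).$$

For regular graphs with $d=O(n^{1/9})$, the bound $\disc^{+}(G)=\Omega(d^{1/2}n)$ follows from work of Alon \cite{Alon} on bisections. Bollob\'as and Scott \cite{BS06} obtained $\disc^{+}(G)=\Omega(n)$ whenever $d\geq 1$ and $p\leq 1/2$, and the positive discrepancy of $K_{n/2,n/2}$ has only this order. Verstraete \cite{V17} conjectured that Alon's bound persists for all $1\leq d\leq (1/2-\varepsilon)n$. R\"aty, Sudakov and Tomon disproved this conjecture and established the following lower bounds.

\begin{theorem}[{\cite[Theorem 1.2]{RST}}]\label{thm:RST}
There is a constant $c>0$, and for each $\varepsilon\in(0,1/2)$ a constant $c_1>0$, such that if $n$ is large enough, then every $n$-vertex graph $G$ of average degree $d$ satisfies
$$\disc^{+}(G)>\begin{cases}
cd^{1/2}n &\mbox{if } 1\leq d\leq n^{2/3},\\
cn^2/d &\mbox{if } n^{2/3}\leq d\leq n^{4/5},\\
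c_1d^{1/4}n/\log n &\mbox{if } n^{4/5}\leq d\leq (1/2-\varepsilon)n.
\end{cases}$$
\end{theorem}

We have made the condition $d\geq 1$ explicit. Some such condition is necessary, because $\disc^{+}(G)\leq e(G)=dn/2$. The bounds are tight for $d\leq n^{3/4}$ \cite{RST}. Janzer, Tomon and Yip \cite{JTY} recently improved the third one to $\Omega_{\varepsilon}(d^{1/3}n)$, as conjectured in \cite{RST}.

\subsection{Our results}

We give a short proof of the following statement. It contains both Theorem \ref{thm:RST} and the improved bound of \cite{JTY}, and it also gives the correct order $dn$ when $d<1$.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $n$ vertices, average degree $d>0$ and density $p\leq 1/2$. Then
\begin{itemize}
\item[(i)] $\displaystyle\disc^{+}(G)\geq \frac{n}{300}\min\{d,\,d^{1/2},\,1/p\}$;
\item[(ii)] $\displaystyle\disc^{+}(G)\geq \frac{n}{300}(1-2p)^{4/3}d^{1/3}$, provided that $d\geq 1$.
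\end{itemize}
\end{theorem}

To deduce Theorem \ref{thm:RST}, first let $1\leq d\leq n^{4/5}$ with $n$ large. Then $p\leq 1/2$ and $1/p\geq n/(2d)$, so (i) gives $\disc^{+}(G)\geq \frac{n}{600}\min\{d^{1/2},n/d\}$. This yields the first two bounds. If $1\leq d\leq(1/2-\varepsilon)n$ and $n\geq 1/\varepsilon$, then $1-2p=\frac{n-1-2d}{n-1}\geq\varepsilon$. So (ii) gives $\disc^{+}(G)\geq \varepsilon^{4/3}d^{1/3}n/300$, which is stronger than the third bound.

\subsection{Earlier proofs}

The proof in \cite{RST} has two separate parts. The first two bounds come from random hyperplane rounding. The third uses a semidefinite relaxation, the symmetric Grothendieck inequality and a long spectral analysis. Each part is carried out for graphs of maximum degree close to $d$, and is then transferred to general graphs by deleting the edges at vertices of high degree.

The closest work to ours is \cite{JTY}. There the relaxation is replaced by an elementary principle: if a quadratic form is small on the cube, then its matrix has a large principal submatrix with no large positive eigenvalue \cite[Theorem 1.9]{JTY}. That paper still imports the lemma on high-degree vertices from \cite{RST}. Moreover, its bound is weaker than Theorem \ref{thm:RST} for $d=o(n^{3/4})$, so this range still rests on the rounding argument. To our knowledge, the combination of these two papers is the simplest previous proof of Theorem \ref{thm:RST}.

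We use the principle of Janzer, Tomon and Yip, and reprove it in a few lines. The simplification comes from two observations.
\begin{itemize}
\item \emph{The degrees need not be regularized.} Every vertex set $T$ meets at most $\frac32 d|T|+4\disc^{+}(G)$ edges. Hence the principal submatrix automatically keeps most of the edges, and we never modify $G$.
\item \emph{The same submatrix handles all three ranges.} It provides vectors with prescribed inner products, and we bound the number of edges it keeps in two ways, both valid for arbitrary degrees. The Cauchy--Schwarz inequality at one vertex gives (i), and so replaces the rounding argument. Summing the cubes of the inner products gives (ii).
\end{itemize}

The individual steps have the following origins. Lemma \ref{lemma:edges} uses the random set from \cite[Lemma 2.4]{RST}, but needs no assumption on the degrees. The optimization in Lemma \ref{lemma:main} is that of \cite[Section 3]{JTY}, moved from $[-1,1]^n$ to $[0,1]^n$. Lemma \ref{lemma:star} tests a vertex against its neighbourhood, as do the vectors in \cite[Section 3]{RST}. Lemma \ref{lemma:cubes} is in the spirit of the Krein conditions \cite{BCN89}. It is a variant of the Schur product argument for regular graphs due to Ihringer \cite{Ihringer}, as presented by Balla, R\"aty, Sudakov and Tomon \cite{BRST}. None of these results is assumed below.

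\bigskip
\noindent
\textbf{Organization.} Section \ref{sect:prelim} fixes the notation and bounds the number of edges meeting a set. Section \ref{sect:vectors} constructs the vectors. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Sections \ref{sect:sparse} and \ref{sect:dense}.

\section{Preliminaries}\label{sect:prelim}

\subsection{Notation}

From now on, $G$ is a graph on $[n]$ with density $p\in(0,1/2]$, average degree $d=p(n-1)$ and adjacency matrix $A$. We write $e(U)=e(G[U])$ and $D=\disc^{+}(G)$, and note that $D\geq 0$. Let $M$ be the symmetric matrix with zero diagonal and with $M_{i,j}=A_{i,j}-p$ for $i\neq j$. The all-one vector is denoted by $\mathbf{1}$.

\subsection{Discrepancy}

For $x\in\mathbb{R}^n$, set
$$\disc(x)=\frac12x^{T}Mx=\sum_{i<j}(A_{i,j}-p)x_ix_j.$$
Suppose that $x\in[0,1]^n$, and put each vertex $i$ into a random set $U$ independently with probability $x_i$. Then $\disc(x)$ is the expectation of $e(U)-p\binom{|U|}{2}$. From this and the definition of $p$,
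\begin{equation}\label{equ:basic}
\disc(x)\leq D\ \mbox{ for all }x\in[0,1]^n,\qquad\mbox{and}\qquad \disc(\mathbf{1})=0.
\end{equation}

\begin{lemma}\label{lemma:edges}
For every $T\subset[n]$, at most $\frac32d|T|+4D$ edges have an endpoint in $T$.
\end{lemma}

\begin{proof}
Let $y_i=1$ for $i\in T$ and $y_i=1/2$ otherwise. The weight $w_{i,j}=4y_iy_j-1$ equals $0$, $1$ or $3$, according to whether the pair $\{i,j\}$ has $0$, $1$ or $2$ vertices in $T$. By (\ref{equ:basic}),
$$4D\geq 4\disc(y)-\disc(\mathbf{1})=\sum_{ij\in E(G)}w_{i,j}-p\sum_{i<j}w_{i,j}.$$
The first sum is at least the number of edges meeting $T$. As $w_{i,j}\leq\frac32|\{i,j\}\cap T|$, the subtracted term is at most $\frac32p(n-1)|T|=\frac32d|T|$.
\end{proof}

\section{Positive discrepancy and Gram vectors}\label{sect:vectors}

For $\lambda>0$, call a set $W\subset[n]$ \emph{$\lambda$-representable} if there are vectors $u_i\in\mathbb{R}^n$, $i\in W$, such that
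$$\langle u_i,u_j\rangle=\begin{cases}
\lambda &\mbox{if } i=j,\\
p-1 &\mbox{if } ij\in E(G),\\
p &\mbox{otherwise.}
\end{cases}$$
Equivalently, the principal submatrix of $\lambda I-M$ indexed by $W$ is positive semidefinite. We show that if $D$ is small, then some such set spans most of the edges.

\begin{lemma}\label{lemma:main}
For every $\lambda\in(0,d]$ there is a $\lambda$-representable set $W$ with
$$e(G)-e(W)\leq \frac{16dD}{\lambda}.$$
\end{lemma}

\begin{proof}
Let $x$ be a point of $[0,1]^n$ at which
$$F(x)=\disc(x)+\frac{\lambda}{2}\sum_{i=1}^{n}x_i(1-x_i)$$
is largest, and let $W=\{i:0<x_i<1\}$. If $z\in\mathbb{R}^n$ is supported on $W$, then the quadratic polynomial $t\mapsto F(x+tz)$ has a local maximum at $t=0$. So its coefficient of $t^2$, which is $\frac12z^{T}(M-\lambda I)z$, is at most $0$. Hence $W$ is $\lambda$-representable.

The term $x_i(1-x_i)$ is at most $1/4$, and it vanishes for $i\notin W$. Thus (\ref{equ:basic}) gives
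$$\frac{\lambda n}{8}=F\left(\tfrac12\mathbf{1}\right)\leq F(x)\leq D+\frac{\lambda|W|}{8},$$
so $T=[n]\setminus W$ has at most $8D/\lambda$ elements. By Lemma \ref{lemma:edges} and $\lambda\leq d$, we conclude that $e(G)-e(W)\leq 12dD/\lambda+4D\leq 16dD/\lambda$.
\end{proof}

It remains to show that for small $\lambda$, every $\lambda$-representable set misses many edges.

\section{The sparse regime}\label{sect:sparse}

\begin{lemma}\label{lemma:star}
If $W$ is $\lambda$-representable and $v\in W$ has $s\geq 1$ neighbours in $W$, then
$$(1-p)^2\leq \frac{\lambda^2}{s}+\lambda p.$$
\end{lemma}

\begin{proof}
Let $u$ be the average of the vectors $u_i$ over these $s$ neighbours. Then $\langle u_v,u\rangle=p-1$ and $\|u_v\|^2=\lambda$. Since $\langle u_i,u_j\rangle\leq p$ for $i\neq j$, we also have $\|u\|^2\leq \lambda/s+p$. Now apply the Cauchy--Schwarz inequality to $u_v$ and $u$.
\end{proof}

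\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Let $\lambda=\frac16\min\{d,d^{1/2},1/p\}$, and take $W$ from Lemma \ref{lemma:main}. By Lemma \ref{lemma:star}, every nonzero degree $s$ of $G[W]$ satisfies $\frac14\leq \frac{d}{36s}+\frac16$, that is, $s\leq d/3$. Hence $e(W)\leq dn/6$, and
$$\frac{16dD}{\lambda}\geq e(G)-e(W)\geq\frac{dn}{3}.$$
This gives $D\geq \lambda n/48=\frac{n}{288}\min\{d,d^{1/2},1/p\}$.
\end{proof}

\section{The dense regime}\label{sect:dense}

\begin{lemma}\label{lemma:cubes}
If $W$ is $\lambda$-representable, then
$$e(G)-e(W)\geq\frac n2\Big((1-p)(1-2p)d-\lambda^3\Big).$$
\end{lemma}

\begin{proof}
Let $\alpha=p^3+(1-p)^3\in(0,1]$, so that $\langle u_i,u_j\rangle^3=p^3-\alpha A_{i,j}$ for $i\neq j$. Using $|W|\leq n$ and $p(n-1)=d$, we get
$$0\leq\Big\|\sum_{i\in W}u_i\otimes u_i\otimes u_i\Big\|^2=\sum_{i,j\in W}\langle u_i,u_j\rangle^3\leq \lambda^3n+p^2dn-2\alpha\, e(W).$$
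Since $2e(G)=dn$, it follows that
$$e(G)-e(W)\geq\alpha\big(e(G)-e(W)\big)\geq\frac n2\big((\alpha-p^2)d-\lambda^3\big).$$
Finally, $\alpha-p^2=1-3p+2p^2=(1-p)(1-2p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $\gamma=1-2p$, which we may assume is positive. Set $\lambda=\frac12(\gamma d)^{1/3}$. As $d\geq 1$, we have $\lambda\leq d$, so we can take $W$ from Lemma \ref{lemma:main}. By Lemma \ref{lemma:cubes} and $1-p\geq 1/2$,
$$\frac{16dD}{\lambda}\geq e(G)-e(W)\geq\frac n2\left(\frac{\gamma d}{2}-\frac{\gamma d}{8}\right)=\frac{3\gamma dn}{16}.$$
This gives $D\geq \frac{3}{256}\gamma\lambda n=\frac{3}{512}\gamma^{4/3}d^{1/3}n$, and $\frac{3}{512}>\frac{1}{300}$.
\end{proof}

\section{Concluding remarks}

Suppose that $G$ is $d$-regular with second largest eigenvalue $\lambda_2$. Then the largest eigenvalue of $M$ is $\lambda=\lambda_2+p$, so the whole vertex set is $\lambda$-representable. Lemmas \ref{lemma:star} and \ref{lemma:cubes} become
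$$\frac{\lambda^2}{d}+\lambda p\geq(1-p)^2\qquad\mbox{and}\qquad\lambda^3\geq(1-p)(1-2p)d.$$
Up to constant factors, these recover the Alon--Boppana type bounds for dense graphs in \cite{Balla,BRST,RST}.

We do not know the best exponent of $1-2p$ in Theorem \ref{thm:main} (ii). The graphs of de Caen \cite{caen} have $1-2p=\Theta(n^{-1/4})$ and positive discrepancy $O(n^{5/4})$ (see \cite[Section 8]{RST}), so the exponent $4/3$ cannot be lowered below $1/3$. For dense graphs that are only assumed to be far from every Tur\'an graph, the sharp bound $\Omega(n^{5/4})$ was proved by Yip \cite{Yip} and by Xu and Zhou \cite{XZ}. The argument above does not give that result.

\begin{thebibliography}{99}

\bibitem{Alon}
N. Alon.
``On the edge-expansion of graphs.''
Combin. Probab. Comput. 6 (1997): 145--152.

\bibitem{Balla}
I. Balla.
``Equiangular lines via matrix projection.''
arXiv:2110.15842 (2021).

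\bibitem{BRST}
I. Balla, E. R\"aty, B. Sudakov, and I. Tomon.
``Note on the second eigenvalue of regular graphs.''
arXiv:2311.07629 (2023).

\bibitem{BS06}
B. Bollob\'as and A. D. Scott.
``Discrepancy in graphs and hypergraphs.''
In: More Sets, Graphs and Numbers, Springer (2006): 33--56.

\bibitem{BCN89}
A. E. Brouwer, A. M. Cohen, and A. Neumaier.
``Distance-Regular Graphs.''
Springer, Berlin (1989).

\bibitem{caen}
D. de Caen.
``Large equiangular sets of lines in Euclidean space.''
Electron. J. Combin. 7 (2000): \#R55.

\bibitem{EGPS}
P. Erd\H{o}s, M. Goldberg, J. Pach, and J. Spencer.
``Cutting a graph into two dissimilar halves.''
J. Graph Theory 12 (1988): 121--131.

\bibitem{ES71}
P. Erd\H{o}s and J. Spencer.
``Imbalances in $k$-colorations.''
Networks 1 (1971/72): 379--385.

\bibitem{Ihringer}
F. Ihringer.
``Approximately strongly regular graphs.''
Discrete Math. 346 (2023): 113299.

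\bibitem{JTY}
O. Janzer, I. Tomon, and F. Yip.
``Tight bounds for positive discrepancy via eigenvalues.''
arXiv:2609.37961 (2026).

\bibitem{RST}
E. R\"aty, B. Sudakov, and I. Tomon.
``Positive discrepancy, MaxCut, and eigenvalues of graphs.''
arXiv:2311.02070 (2023).

\bibitem{V17}
J. Verstraete.
``Pseudorandom Ramsey graphs.''
\url{https://mathweb.ucsd.edu/~asuk/notes-pseudoramsey.pdf}

\bibitem{XZ}
L. Xu and B. Zhou.
``Positive discrepancy of graphs far from Tur\'an graphs.''
arXiv:2610.02681 (2026).

\bibitem{Yip}
F. Yip.
``Lower bounds for the magnitude of the minimum eigenvalue of graphs with applications to MaxCut and Chowla's cosine problem.''
arXiv:2610.01657 (2026).

\end{thebibliography}

\end{document}
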